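# Exact spectra of gravitational waves generated during inflation from a 5D vacuum, beyond the de Sitter expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gravitational waves on a spatially flat universe that bounds a 5D vacuum. We show that the 5D problem separates exactly when $H^{-2}=\alpha+\gamma a^2$, so that the de Sitter expansion is one member of a larger solvable family. This gives the exact tensor spectrum for a gradual transition between two de Sitter stages with any ratio of Hubble rates. For the non-separable expansion $H=H_f+g/a$ we sum the Kaluza-Klein tower into a single integral. Neither result uses a slow-roll approximation. We also show that the rescaled 4D spectrum, proposed as a general substitute for the 5D one, can be too large or too small by an unbounded factor.

## I. Introduction

The gravitational waves produced during inflation record the expansion rate of the early universe. Since gravitons propagate in every dimension of space-time, they are also the natural probe of an extra dimension. Two frameworks in which they have been studied are the induced matter theory [1], where the 5D space-time satisfies $R_{AB}=0$, and the braneworlds [2]. A Randall-Sundrum brane at high energies, $\ell H\to\infty$ with $\ell$ the bulk curvature radius, also bounds a Ricci-flat space-time.

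For a constant Hubble parameter the problem is solved. There is a massless mode and a Kaluza-Klein (KK) continuum above $m=3H/2$ [3,4]. Madriz Aguilar [5] treated this case in the 5D vacuum and recovered the standard amplitude. There the tilt is governed by a KK mass that the background does not determine. The extension in [6] uses a time-dependent metric coefficient, but its hypersurface is still de Sitter space. Power-law expansions have been solved when the bulk contains a scalar field [7].

Much less is known when $H$ varies and the bulk is empty. In Gaussian normal coordinates the background is separable only for a de Sitter brane [4]. Instantaneous jumps of $H$ were studied in [8,9], a general integral-equation scheme was set up in [10], and smooth histories have been integrated numerically [11,12]. Kobayashi, Kudoh and Tanaka [9] found that, to first order in a jump, the 5D spectrum is a simple rescaling of the 4D one. Kobayashi and Tanaka [11] confirmed this at the percent level for smooth transitions with $H_i/H_f\le1.5$, and concluded that it holds quite generally. To our knowledge, no exact vacuum spectrum has been given for a gradually varying $H$ in an empty bulk.

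In this letter we obtain two such spectra, Eqs. (23) and (30), with every KK mode included. We also classify the separable expansions, Eq. (13), and determine how the rescaling rule fails, Eq. (33). We use the signature $(+,-,-,-,-)$ and denote the 5D gravitational constant by $\kappa^2$. The properties of Bessel functions that we use can be found in [13].

## II. 5D tensor perturbations

We take the background

$$dS_b^2=du\,dv-u^2dr^2,\qquad u>0,\tag{1}$$

where $dr^2$ is the Euclidean 3D metric. It is Riemann flat, with null Cartesian coordinates $u$ and $v+ur^2$ and transverse coordinates $u\vec r$. Any spatially flat expanding universe is induced on the hypersurface $\Sigma$ given by [14]

$$u=a(t),\qquad \dot v=1/\dot a .\tag{2}$$

We keep the side of larger $v$ and join it to a mirror copy. This is the doubling used to normalize the zero mode in [5]. The junction conditions give $H=\kappa^2\rho/6$ and $\rho+p=\epsilon\rho/3$, where $\epsilon=-\dot H/H^2$. Thus $0\le\epsilon<1$ describes inflation with matter that obeys the null energy condition.

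Now let $\delta_{ij}\to\delta_{ij}+\Pi_{ij}$, with $\Pi_{ij}$ transverse and traceless. Write each polarization as $\sqrt2\,\kappa f\,e_{ij}$, with $e_{ij}e_{ij}=1$. Then $f$ is a canonical massless scalar on one copy of the bulk. In the absence of anisotropic stress its normal derivative vanishes on $\Sigma$ [4]. For wave number $k$ it obeys $4f_{uv}+6f_v/u+k^2f/u^2=0$. With $w=-1/u$ and $\phi=u^{3/2}f$ this becomes

$$4\phi_{wv}+k^2\phi=0 .\tag{3}$$

This is the Klein-Gordon equation in the plane with metric $dw\,dv$. In that plane $\Sigma$ is a curve of slope $dv/dw=H^{-2}$, and its proper time is the conformal time. We denote the conserved product by

$$W(\phi_1,\phi_2)=\int(\phi_1\partial_n\phi_2-\phi_2\partial_n\phi_1)\,dl ,$$

where $n$ is the future unit normal to a spacelike curve. The positive-frequency modes satisfy $iW(\phi_m^*,\phi_n)=\delta_{mn}$.

Let $f_n^\infty$ be the limit of the $n$-th mode on $\Sigma$ as $t\to\infty$. As in [9,11], this limit is taken before summing over modes, so the spectrum is the variance of the frozen amplitude:

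$$\mathcal P_T(k)=\frac{2\kappa^2k^3}{\pi^2}\sum_n|f_n^\infty|^2 .\tag{4}$$

In de Sitter space only the zero mode survives. Its effective length in the fifth dimension is $1/(3H)$, so $|f^\infty|^2=3H\cdot H^2/(2k^3)$ and

$$\mathcal P_{dS}(H)=\frac{3\kappa^2H^3}{\pi^2}.\tag{5}$$

This is the high-energy limit of the result of [4].

Both of our solutions lead to the same eigenvalue problem in the fifth dimension:

$$\mathcal D\chi\equiv-(z\partial_z)^2\chi+z^2\chi=\lambda\chi\quad(z>b),\qquad z\chi_z+\tfrac32\chi=0\quad(z=b).\tag{6}$$

The scalar product is $\langle\chi,\tilde\chi\rangle=\int_b^\infty\chi\tilde\chi\,dz/z$. In the variable $\xi=\ln(z/b)$ the potential is $b^2e^{2\xi}$. The spectrum $\lambda_0<\lambda_1<\dots$ is therefore discrete, and the number of eigenvalues below $Y^2$ is $O(Y\ln Y)$. We take the eigenfunctions $\chi_n$ real and normalized, with $\chi_0>0$.

The decaying solution for $\lambda=-\mu^2$ is the Macdonald function. We define

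$$U_\mu(z)=\frac{K_\mu(z)}{K_\mu(b)},\qquad \Lambda(\mu)=-\frac{bK_\mu'(b)}{K_\mu(b)}=\mu+\frac{bK_{\mu-1}(b)}{K_\mu(b)} .\tag{7}$$

The function $\Lambda$ is even, and the eigenvalues are given by $\Lambda(\mu)=3/2$.

The quadratic form of $\mathcal D$ is

$$\int_0^\infty\!\big(\chi_\xi^2+b^2e^{2\xi}\chi^2\big)d\xi-\tfrac32\chi^2\big|_{\xi=0}
=\int_0^\infty\!\Big[\big(\chi_\xi+\tfrac32\chi\big)^2+\big(b^2e^{2\xi}-\tfrac94\big)\chi^2\Big]d\xi .\tag{8}$$

Hence $\lambda_0>-9/4$, and $\lambda_0$ increases strictly with $b$. Restricting the form to functions that vanish at $\xi=0$ gives $\lambda_1\ge b^2$.

Green's identity gives

$$(\lambda_n+\mu^2)\langle\chi_n,U_\mu\rangle=\big(\Lambda(\mu)-\tfrac32\big)\chi_n(b).\tag{9}$$

Expanding $U_\mu$ in the $\chi_n$ and evaluating at $z=b$, we obtain

$$S(\mu)\equiv\frac{\Lambda(\mu)}{\Lambda(\mu)-3/2}=1+\frac32\sum_n\frac{\chi_n(b)^2}{\lambda_n+\mu^2}.\tag{10}$$

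By (9), $\lambda_0$ has the sign of $\Lambda(0)-3/2$. It vanishes at the unique $b_c$ for which $b_cK_1(b_c)=\tfrac32K_0(b_c)$. Since $K_1>K_0$, we have $b_c<3/2$. For $b<b_c$ we write $\lambda_0=-\nu(b)^2$ with $\nu>0$. From $\Lambda(1/2)=b+1/2$ and the small-$b$ form of (7),

$$\nu(1)=\tfrac12,\qquad \nu(b)=\tfrac32-b^2+o(b^2)\quad(b\to0).\tag{11}$$

In particular, $1<b_c<3/2$.

## III. The effective 4D gravitational waves

### A. The effective 4D metrics

We first ask which expansions admit a KK decomposition. We call the problem separable if the $(u,v)$ plane has orthogonal coordinates $(\tau,\xi)$ with two properties:

- $\Sigma$ is the line $\xi=0$.
- The wave operator acting on $f$ is, up to a factor, an operator in $\tau$ plus an operator in $\xi$.

Separation of the second-order terms lets us reparametrize each coordinate so that $du\,dv\propto d\tau^2-d\xi^2$. Then $u=u(\tau+\xi)$ and $v=v(\tau-\xi)$, and the wave equation reads

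$$f_{\tau\tau}-f_{\xi\xi}+3\frac{u'}{u}(f_\tau-f_\xi)+k^2\frac{u'v'}{u^2}f=0 .\tag{12}$$

The coefficient of $f_\tau$ must not depend on $\xi$, so $u'/u$ is constant. After rescaling and shifting the coordinates, $u=e^{\tau+\xi}$.

The last coefficient then splits if and only if $\partial_\tau\partial_\xi(e^{-\tau-\xi}v')=0$, that is, $v'''=v'$. Hence $v'=\alpha e^{-(\tau-\xi)}+\gamma e^{\tau-\xi}$. On $\Sigma$ this gives $dv/du=\alpha/a^2+\gamma$, or by (2)

$$\boxed{H^{-2}=\alpha+\gamma a^2 .}\tag{13}$$

Conversely, these formulas supply separating coordinates for every expansion (13). Such coordinates for Eq. (3) are classical [15]. What (13) identifies is the set of universes whose boundary condition is compatible with them.

**Family I.** The members of (13) that start in de Sitter space and have decreasing $H$ are

$$H^{-2}=H_i^{-2}+a^2/g^2 ,\tag{14}$$

where $g$ is a constant. Here $\epsilon=1-H^2/H_i^2$ grows from $0$ towards $1$. We follow (14) until $H$ reaches any chosen value $H_f<H_i$, at $a=a_1$, and keep $H=H_f$ afterwards. The Hubble parameter is continuous.

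For the first stage put $L=1/(gH_i)$, $u=\psi e^N$ and $v=L^2e^N/\psi-\psi e^{-N}$. Then

$$dS_b^2=\big(\psi^2+L^2e^{2N}\big)\Big(dN^2-\frac{d\psi^2}{\psi^2}\Big)-\psi^2e^{2N}dr^2 .\tag{15}$$

The hypersurface $\psi=H_i^{-1}$ has $a=e^N/H_i$ and obeys (14). For $L=0$, Eq. (15) is the metric of [5].

**Family II.** Our second expansion is

$$H=H_f+g/a ,\tag{16}$$

with $g>0$. It is driven by a tension and a fluid with $p=-2\rho/3$, and it is not of the form (13). Here $\epsilon=g/(aH)$ falls smoothly from $1$ to $0$.

In both families we write $b=k/g$. In family II, $1/b$ is the value of $\epsilon$ when $k=aH$.

### B. The spectrum for a transition between two de Sitter stages

In the metric (15) set $y=ke^{-N}$ and $z=kL/\psi$. Then

$$w=-\frac{yz}{k^2L},\qquad v=L\Big(\frac zy-\frac yz\Big),\qquad dw\,dv=\frac{y^2+z^2}{k^2}\Big(dN^2-\frac{dz^2}{z^2}\Big).\tag{17}$$

Equation (3) becomes $\phi_{NN}+y^2\phi+\mathcal D\phi=0$. The hypersurface is $z=b$, and the boundary condition is the one in (6). The normalized modes are therefore

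$$\phi_n=T_n(N)\chi_n(z),\qquad T_n=\frac{\sqrt\pi}{2}\,e^{i\pi\nu_n/2}\,\mathcal H^{(1)}_{\nu_n}(y),\qquad \nu_n^2=-\lambda_n .\tag{18}$$

As $N\to-\infty$ they behave as $\chi_ne^{iy}/\sqrt{2y}$, up to constant phases. They thus define the Bunch-Davies vacuum of the initial stage.

The time dependence in (18) is that found in [5], with $m_n^2=\lambda_n+9/4$. Now, however, the masses are discrete, positive and fixed by the background. The lightest is $m_0^2=3k^2/g^2+o(k^2/g^2)$.

To obtain the frozen amplitude we use the method of [11]: we take the conserved product with the final decaying mode. At the junction $N=N_1$ we have

$$X\equiv\frac{k}{a_1H_f}=\frac{b}{\sqrt{1-H_f^2/H_i^2}},\qquad y_1=\frac{H_f}{H_i}X,\qquad X^2=y_1^2+b^2 .\tag{19}$$

After the junction, $\Sigma$ is a straight line that ends at $w=0$ and $v_f=v_1+1/(a_1H_f^2)=2Lb/y_1$. Define

$$x^2=-k^2w\,(v_f-v)=2b\,yz/y_1-z^2+y^2 ,\tag{20}$$

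so that $x=k/(aH_f)$ on this part of $\Sigma$.

The growing and decaying zero modes of the final stage are

$$C(x)=\cos x+x\sin x,\qquad F(x)=\sin x-x\cos x .$$

Their Wronskian is $CF'-FC'=x^2$. We extend $G=u^{3/2}F(x)$ by zero to $v>v_f$. It remains a continuously differentiable weak solution of (3), and it obeys the boundary condition after the junction.

The final KK modes are orthogonal to $G$ and decay on $\Sigma$ [4,11]. Thus $W(G,\phi)$ is proportional to $f^\infty$. For $f=C$, evaluation on the ray $u=a_1$ gives $W=a_1^3\int_0^Xx^2dx=k^3/(3H_f^3)$. Hence

$$f^\infty=\frac{3H_f^3}{k^3}\,W(G,\phi).\tag{21}$$

We evaluate (21) on the spacelike curve $N=N_1$, where (18) still holds. On it $u=a_1b/z$ and $x^2=X^2-(z-b)^2$. Using $F'=x\sin x$ and (20), we find $G=a_1^{3/2}A$ and $G_N=a_1^{3/2}B$, where

$$A=\Big(\frac bz\Big)^{3/2}F(x),\qquad B=\Big(\frac bz\Big)^{3/2}\Big[\tfrac32F(x)-(bz+y_1^2)\sin x\Big]\tag{22}$$

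for $b\le z\le b+X$. Both vanish for larger $z$. Let $A_n=\langle\chi_n,A\rangle$ and $B_n=\langle\chi_n,B\rangle$. Equations (4) and (21) give

$$\boxed{\mathcal P_T(k)=\mathcal P_{dS}(H_f)\,\frac{6}{X^3}\sum_{n=0}^\infty\big|A_nT_n'(N_1)-B_nT_n(N_1)\big|^2 .}\tag{23}$$

This holds for every $k$ and every ratio $H_i/H_f$. As a check, let $b\to0$ at fixed $X$. Then $\chi_0\to\sqrt3\,(b/z)^{3/2}$, and the $n=0$ term alone reproduces (5).

The series converges. For $\lambda_n=\omega^2>0$, write the Hankel function in terms of $J_{\pm i\omega}$. The power series of $J_{\pm i\omega}$ and the identity $|\Gamma(1+i\omega)|^2=\pi\omega/\sinh\pi\omega$ give

$$|T_n|\le M,\qquad |T_n'|\le\big(\omega+\tfrac12y^2\big)M,\qquad M^2=\frac{e^{y^2/2}}{2\omega}\coth\frac{\pi\omega}{2}.$$

For $n\ge1$ we have $\omega\ge b$. The terms with $n\ge1$ therefore sum to at most a constant times $\|A\|^2+\|A_\xi\|^2+\|B\|^2$, which is finite. At fixed $b$, this bound stays finite as $y_1\to0$.

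Now let $H_i/H_f\to\infty$ at fixed $b<b_c$. Then $X\to b$ and $y_1\simeq bH_f/H_i\to0$. The lowest mode satisfies $|T_0|\simeq\Gamma(\nu)(2/y_1)^\nu/(2\sqrt\pi)$ and $T_0'\simeq\nu T_0$. Consequently

$$\mathcal P_T\simeq\mathcal C(b)\,\mathcal P_{dS}(H_i)\Big(\frac{H_f}{H_i}\Big)^{3-2\nu(b)},\qquad
\mathcal C(b)=\frac{3\Gamma(\nu)^2}{2\pi b^3}\Big(\frac2b\Big)^{2\nu}(\nu A_0-B_0)^2\Big|_{y_1=0}.\tag{24}$$

We must check that $\mathcal C$ does not vanish. At $y_1=0$,

$$\nu A-B=(b/z)^{3/2}\big[bz\sin x-(\tfrac32-\nu)F(x)\big].$$

Here $x\le b<\pi/2$, so

$$F(x)=\int_0^xx'\sin x'\,dx'\le\tfrac12x^2\sin x\le\tfrac12bz\sin x .$$

The bracket is therefore positive. Since $\chi_0>0$, it follows that $\mathcal C(b)>0$.

The exponent $3-2\nu=3-\sqrt{9-4m_0^2}$ increases with $k$. A long transition therefore produces a red spectrum on these scales, with no need for the negative squared mass inferred in [5].

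### C. The spectrum for a relaxation to de Sitter space

For family II we introduce Rindler coordinates,

$$w=\frac{H_f}{k}\big(b-ze^{-s}\big),\qquad v=\frac{ze^s}{kH_f},\qquad dw\,dv=\frac{z^2ds^2-dz^2}{k^2}.$$

On the line $z=b$, with $s<0$, we have $H=H_fe^{-s}$ and $a=g/[H_f(e^{-s}-1)]$. This is the expansion (16). Thus $\Sigma$ is uniformly accelerated in the $(w,v)$ plane.

Equation (3) and the condition $\partial_z[(-w)^{3/2}\phi]=0$ become

$$\phi_{ss}+\mathcal D\phi=0,\qquad (1-e^s)\,z\phi_z+\tfrac32\phi=0\quad(z=b).\tag{25}$$

As $s\to-\infty$ the problem approaches the static problem (6) exponentially fast. It has a ground state precisely when $b>b_c$. We assume $b>b_c$, take this ground state as the initial vacuum, and write $\lambda_n=\omega_n^2$.

**The modes.** With $\mu=-i\omega_n$, we seek them in the form

$$\phi_n=\sum_{j\ge0}c_j\,e^{(\mu+j)s}\,U_{\mu+j}(z),\qquad c_0=\frac{\chi_n(b)}{\sqrt{2\omega_n}} .$$

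Each term solves the bulk equation. The first term is the normalized positive-frequency mode $\chi_ne^{-i\omega_ns}/\sqrt{2\omega_n}$.

The boundary condition gives the first-order recurrence $[\Lambda(\mu+j)-\tfrac32]\,c_j=\Lambda(\mu+j-1)\,c_{j-1}$. Since $\Lambda(\mu)=3/2$, its solution is

$$c_j=\frac{3c_0}{2\Lambda(\mu+j)}\prod_{l=1}^jS(\mu+l).\tag{26}$$

The zeros of $K_\mu(b)$, $\Lambda$ and $\Lambda-3/2$ correspond to the positive eigenvalues of the Dirichlet, Neumann and Robin problems for $\mathcal D$. They all lie on the imaginary axis, so no factor in (26) is singular.

As $\mathrm{Re}\,\mu\to\infty$ with $\mathrm{Im}\,\mu$ bounded, $K_\mu(b)\simeq\frac12\Gamma(\mu)(2/b)^\mu$. Hence $\Lambda=\mu+O(1/\mu)$ and $\ln S=3/(2\mu)+O(\mu^{-2})$. The limit

$$Q(\mu)=\lim_{J\to\infty}J^{-3/2}\prod_{l=1}^JS(\mu+l)$$

therefore exists and is analytic and nonzero for $\mathrm{Re}\,\mu>-1$. It follows that $c_j\simeq\frac32c_0Q(\mu)j^{1/2}$. The functions $U_{\mu+j}(z)$ are uniformly bounded, because $|K_{\mu+j}(z)|\le K_j(b)$. The series thus converges for $s<0$, a region that contains the whole past of $\Sigma$.

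As $s\to0^-$, we have $\sum_jj^{1/2}e^{js}\simeq\Gamma(3/2)(-s)^{-3/2}$ and $a^{-1}\simeq-sH_f/g$. Therefore

$$f_n^\infty=\Big(\frac{H_f}{g}\Big)^{3/2}\Gamma\big(\tfrac52\big)\,\frac{\chi_n(b)}{\sqrt{2\omega_n}}\,Q(-i\omega_n).\tag{27}$$

**The sum over the tower.** Define

$$R(\mu)=Q(\mu)\,S(\mu)\,Q(-\mu)=\lim_{J\to\infty}J^{-3}\prod_{j=-J}^JS(\mu+j).\tag{28}$$

This function has period one. In the half-strip $|\mathrm{Re}\,\mu|\le\frac12$, $\mathrm{Im}\,\mu\ge0$, its only poles are at $\mu=i\omega_n$. By (10), the residues are $3\chi_n(b)^2|Q(i\omega_n)|^2/(4i\omega_n)$.

We integrate $R$ around the part of the half-strip below $\mathrm{Im}\,\mu=Y$. The vertical sides cancel by periodicity. To estimate the top side we use

$$K_\mu(b)=\tfrac12\Gamma(\mu)(2/b)^\mu\big[\mathcal F(-\mu)+\varrho\,\mathcal F(\mu)\big],$$

where $\mathcal F(\mu)={}_0F_1(;1+\mu;b^2/4)$ and $\varrho=(b/2)^{2\mu}\Gamma(-\mu)/\Gamma(\mu)$.

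Let $\mathrm{Re}\,\mu\ge\frac12$ and $|\mathrm{Im}\,\mu|=Y\to\infty$. The power series show that $\mathcal F(\pm\mu)-1$ and $b\,\partial_b\mathcal F(\pm\mu)$ are $O(1/|\mu|)$. Also $\varrho=O(1/|\mu|)$. For $\mathrm{Re}\,\mu\le\frac32$ this follows from Stirling's formula, and each unit shift of $\mu$ multiplies $\varrho$ by $-b^2/[4\mu(\mu+1)]$.

Hence $\Lambda=\mu+O(1)$ and $\ln S=3/(2\mu)+O(|\mu|^{-2})$, uniformly in this region. Summing over $l$ in the definition of $Q$ gives $|Q(\pm\mu)|=O(Y^{-3/2})$ on the top side.

The eigenvalue count of Sec. II lets us send $Y\to\infty$ through values at distance at least $1/Y$ from every $\omega_n$. On the top side we then have $|\lambda_n+\mu^2|\ge(Y+\omega_n)|Y-\omega_n|$, so that $(1+\lambda_n)/|\lambda_n+\mu^2|=O(Y^2)$. Since $\sum_n\chi_n(b)^2/(1+\lambda_n)$ converges, Eq. (10) gives $S=O(Y^2)$.

Thus $R=O(1/Y)$, and the top side does not contribute. The residue theorem yields

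$$\int_0^1R(\mu)\,d\mu=3\pi\sum_n\frac{\chi_n(b)^2}{2\omega_n}\,|Q(i\omega_n)|^2 .\tag{29}$$

Combining (4), (27) and (29), and using $\Gamma(5/2)^2=9\pi/16$, we obtain

$$\boxed{\mathcal P_T(k)=\mathcal P_{dS}(H_f)\Big(\frac b2\Big)^3\int_0^1\!d\mu\,\lim_{J\to\infty}\frac1{J^3}\prod_{j=-J}^{J}\Big[1+\frac{3K_{\mu+j}(b)}{2b\,K'_{\mu+j}(b)}\Big]^{-1}.}\tag{30}$$

This is exact for all $b=k/g>b_c$. The KK masses and eigenfunctions no longer appear in it.

**Small scales.** Put $\Omega^2=\mu^2+b^2$ and $q=b^2/\Omega^2$. Bessel's equation gives $b\,\partial_b\Lambda=\Lambda^2-\Omega^2$. The corresponding Debye expansion, which is uniform for real $\mu$ [13, §10.41], is

$$\Lambda=\Omega+\frac q2+\frac{q(4-5q)}{8\Omega}+O(\Omega^{-2}).$$

It follows that

$$\ln S=\frac{3}{2\Omega}+\frac{9-6q}{8\Omega^2}+\frac{18-30q+21q^2}{16\Omega^3}+O(\Omega^{-4}).$$

The displayed terms are analytic for $|\mathrm{Im}\,\mu|<b$. By Poisson summation, their sums over $j$ in (28) equal their integrals up to exponentially small errors. The three terms give $3\ln(2J/b)$, $3\pi/(4b)$ and $23/(20b^2)$, and the remainder sums to $O(b^{-3})$. Therefore

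$$\ln\frac{\mathcal P_T}{\mathcal P_{dS}(H_f)}=\frac{3\pi}{4b}+\frac{23}{20b^2}+O(b^{-3}).\tag{31}$$

The de Sitter amplitude is recovered as $k\to\infty$, as it must be.

### D. Comparison with the rescaled 4D spectrum

The rule of [9,11] is as follows. One solves the 4D equation for a canonical massless field with the same $a(t)$, and defines $h_k^2=2k^3|f^\infty_{4D}|^2$. At high energies the rule then predicts $\mathcal P_{res}=\mathcal P_{dS}(h_k)$.

For family I the 4D equation in the first stage is

$$f_{NN}+\Big(3-\frac{b^2}{y^2+b^2}\Big)f_N+(y^2+b^2)f=0 .\tag{32}$$

Take $0<b<1$. The point $y=0$ is regular singular, and its smaller exponent is $\sigma=1-\sqrt{1-b^2}$. The vacuum mode therefore behaves as $f\simeq c(b)H_ik^{-3/2}y^\sigma$. The coefficient $c(b)$ is nonzero. Otherwise $f$ would be a multiple of a real solution, and its Wronskian with $f^*$ would vanish.

Matching to $C(x)$ and $F(x)$ at the junction gives

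$$f_{4D}^\infty=\frac{\sin X}{X}f+\frac{F(X)}{X^3}f_N .$$

As $H_i/H_f\to\infty$, the right side is asymptotic to $f$ times $\sin b/b-\sigma F(b)/b^3$. This factor is positive because $F(b)\le\frac12b^2\sin b$. Hence $h_k$ is asymptotic to a positive constant times $H_i(H_f/H_i)^\sigma$. With (24) we find

$$\boxed{\frac{\mathcal P_T}{\mathcal P_{res}}\simeq\tilde{\mathcal C}(b)\Big(\frac{H_i}{H_f}\Big)^{2\nu(b)-3\sqrt{1-b^2}},\qquad 0<\tilde{\mathcal C}(b)<\infty .}\tag{33}$$

By (11), the exponent is $-b^2/2+o(b^2)$ for small $b$, so the ratio tends to zero there. For $8/9<b^2<1$ we have $2\nu>1>3\sqrt{1-b^2}$, so the ratio tends to infinity. The rule therefore fails by unbounded factors in both directions. This happens for histories that begin and end in de Sitter space and satisfy $0\le\epsilon<1$ throughout.

For family II the 4D equation is of Eckart type:

$$(af)_{ss}+\Big[b^2-\frac{1+e^s}{(1-e^s)^2}\Big]af=0 .$$

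With $\omega=\sqrt{b^2-1}$, its vacuum solution is

$$af=\frac{e^{-i\omega s}}{\sqrt{2g\omega}\,(1-e^s)}\;{}_2F_1\big(-1-i\omega+ib,\,-1-i\omega-ib;\,1-2i\omega;\,e^s\big).$$

Gauss's formula at $s=0$ gives

$$\frac{h_k^2}{H_f^2}=\frac b\pi\,\frac{\cosh2\pi b-\cosh2\pi\omega}{\sinh2\pi\omega}.$$

For large $b$, the logarithm of this expression is $\pi/(2b)+(\frac14+\frac{\pi^2}{24})/b^2+O(b^{-3})$. Comparing with (31),

$$\ln\frac{\mathcal P_T}{\mathcal P_{res}}=\Big(\frac{31}{40}-\frac{\pi^2}{16}\Big)\frac1{b^2}+O(b^{-3}).\tag{34}$$

The first-order terms cancel, in agreement with [9]. This is an independent check of (30). The second-order coefficient is only $0.158$, consistent with the accuracy of the rule found in [11].

The agreement is lost on larger scales. As $b$ decreases to $b_c$, we have $\omega_0\to0$, and the $n=0$ term of (29) diverges as $1/\omega_0$. The rescaled spectrum remains finite there, because $b_c>1$.

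## IV. Final comments and conclusions

We have extended the exact calculation of gravitational waves from a 5D vacuum to expansions in which the Hubble parameter changes by an arbitrary factor. The separable expansions are precisely those in (13). Their inflating members (14) are described by a one-parameter deformation of the metric of [5] and give the spectrum (23). The non-separable expansion (16) gives the closed expression (30).

In both families the deviation from de Sitter space accelerates the hypersurface towards the bulk in the $(w,v)$ plane. This confines the gravitons and replaces the KK continuum by a discrete tower. When $\epsilon$ stays close to one for many e-folds, the lowest member of the tower decays at a rate that the 4D equation does not reproduce. This is the origin of (33). The numerical results of [11] concern mild transitions and are not in conflict with it.

Our results hold in the linearized theory with a flat, mirror-symmetric bulk. For the Randall-Sundrum model they describe only the high-energy limit. The two backgrounds were chosen because they are solvable, and we have not fitted them to observations. We have also not computed the tensor to scalar ratio, which requires the scalar perturbations of the coupled 5D system.
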